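\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cH{{\mathcal H}}
\def\cW{{\mathcal W}}
\def\ga{{\mathfrak a}}\def\gb{{\mathfrak b}}\def\gg{{\mathfrak g}}
\def\so{{\mathfrak{so}}}\def\gsp{{\mathfrak{sp}}}\def\osp{{\mathfrak{osp}}}
\def\C{{\mathbb C}}\def\K{{\mathbb K}}\def\Q{{\mathbb Q}}
\def\one{{\mathbf 1}}\def\OV{{\mathrm O(V)}}

\begin{document}
\pagestyle{plain}

\title{A short proof of the orthosymplectic trialities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the trialities among the affine cosets of the hook-type $\cW$-(super)algebras of types $B$, $C$, and $D$, which were established by Creutzig and Linshaw. The Miura map yields a triangular recursion for the generators of these cosets. Together with the vanishing of correlation functions at central charge zero, it shows that each correlation function is given by the same polynomial in all eight families. One reflection of the triality group visibly preserves these polynomials, and a second comes from level-rank duality for free fermions. The proof uses neither the universal even spin $\cW_\infty$-algebra nor any computer calculation.
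\end{abstract}

\maketitle

\section{Introduction}

A triality identifies the affine cosets of three $\cW$-(super)algebras after fractional linear changes of level. Such identifications were predicted by Gaiotto and Rap\v{c}\'ak \cite{GR}. Creutzig and Linshaw proved them in type $A$ in \cite{CL2}, and for eight orthosymplectic families in \cite{CL3}. The purpose of this paper is to give a simpler proof of the orthosymplectic theorem.

The families are listed below; the last column is explained in Section \ref{sec:hook}. Each $\gg$ contains $\ga\oplus\gb$, where $\gb=\so_{2m+1}$ in the first four cases and $\gb=\gsp_{2m}$ in the last four.
\[
\begin{array}{c|l|l|l}
\text{Case} & \gg & \ga & (r,d)\\ \hline
1B & \so_{2n+2m+2} & \so_{2n+1} & (-2n,\,2m+1)\\
1C & \osp_{2m+1|2n} & \gsp_{2n} & (2n+1,\,2m+1)\\
1D & \so_{2n+2m+1} & \so_{2n} & (1-2n,\,2m+1)\\
1O & \osp_{2m+2|2n} & \osp_{1|2n} & (2n,\,2m+1)\\
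2B & \osp_{2n+1|2m} & \so_{2n+1} & (2n,\,2m)\\
2C & \gsp_{2n+2m} & \gsp_{2n} & (-2n-1,\,2m)\\
2D & \osp_{2n|2m} & \so_{2n} & (2n-1,\,2m)\\
2O & \osp_{1|2n+2m} & \osp_{1|2n} & (-2n,\,2m)
\end{array}
\]
Take the $\cW$-algebra of $\gg$ for the principal nilpotent of $\gb$, at shifted level $\psi=k+h^\vee$ in the normalization of $\gb$. In Case $iX$, let $\cC^\psi_{iX}(n,m)$ be the commutant of its affine subalgebra of type $\ga$, followed by the $\mathbb Z_2$-orbifold when $X\neq C$. For $i=2$ and $m=0$, the $\cW$-algebra is replaced by an affine vertex algebra tensored with free fields. We regard these one-parameter vertex algebras as vertex algebras over $\C(\psi)$.

\begin{mainthm}[{\cite[Theorem 4.1]{CL3}}]
For integers $m\geq n\geq0$ there are isomorphisms
\begin{align*}
\cC^{\psi}_{2B}(n,m)&\cong\cC^{\psi'}_{2O}(n,m-n)\cong\cC^{\psi''}_{2B}(m,n),
&\psi'&=\tfrac1{4\psi},&\tfrac1\psi+\tfrac1{\psi''}&=2,\\
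\cC^{\psi}_{1C}(n,m)&\cong\cC^{\psi'}_{2C}(n,m-n)\cong\cC^{\psi''}_{1C}(m,n),
&\psi'&=\tfrac1{2\psi},&\tfrac1\psi+\tfrac1{\psi''}&=1,\\
\cC^{\psi}_{2D}(n,m)&\cong\cC^{\psi'}_{1D}(n,m-n)\cong\cC^{\psi''}_{1O}(m,n-1),
&\psi'&=\tfrac1{2\psi},&\tfrac1{2\psi}+\tfrac1{\psi''}&=1,\\
\cC^{\psi}_{1O}(n,m)&\cong\cC^{\psi'}_{1B}(n,m-n)\cong\cC^{\psi''}_{2D}(m+1,n),
&\psi'&=\tfrac1{\psi},&\tfrac1\psi+\tfrac1{2\psi''}&=1.
\end{align*}
The algebra $\cC^{\psi''}_{1O}(m,n-1)$ is defined only for $n\geq1$, and is omitted when $n=0$.
\end{mainthm}

Among the special cases are Feigin--Frenkel duality in types $B$ and $C$, and the $\mathbb Z_2$-invariant parts of Feigin--Frenkel duality in type $D$, of the type $D$ coset theorem of \cite{ACL}, and of the type $B$ duality of \cite{CGN}. We assume none of them.

The proof in \cite{CL3} realizes each coset through the universal algebra $\cW^{\rm ev}(c,\lambda)$ of Kanade and Linshaw \cite{KL}. The parameter $\lambda$ is found by solving eleven Jacobi identities by computer. Generation in weights $2$ and $4$ is then deduced from singular vectors of principal $\cW$-algebras at admissible levels. The recent $\mathcal N=2$ analogues \cite{CKLSS} also rest on a universal algebra.

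Our argument replaces these steps by a difference equation. Passing from $m$ to $m+1$ adds one free boson, and changes a correlation function only by correlation functions of lower weight. This determines it up to a rational function of the superdimension $N$ of the standard $\ga$-module, and that function does not depend on $m$. For each large $m$ it has a zero at a point where the central charge vanishes. These points move with $m$, so the function is zero. The only input we need beyond those of \cite{CL3} is the general description of $\cW$-algebras by screening operators, recalled in Section \ref{sec:known}.

\subsection{Earlier work}
Several ideas are borrowed. Lukyanov and Fateev \cite{LF} obtained generators of certain principal $\cW$-algebras from the OPE of a single field $(\alpha\partial+J_m)\cdots(\alpha\partial+J_1)G$ with itself. The closest work to ours is that of Proch\'azka \cite{P}, who used their type $D$ construction to study even spin $\cW_\infty$ by explicit calculation. Our generators extend these to all the cosets, and our symmetric parameters are essentially his. Gaberdiel and Gopakumar \cite{GG} interpreted triality as an analytic continuation of level-rank duality, and the orthogonal coset identity behind our Step 3 appears in \cite{P}; compare \cite[Section 13]{ACL}. Interpolation in $N$ is the idea underlying Deligne's categories \cite{D}, and Lemma \ref{lem:limit} is the large level argument of \cite{CL1}. A proof of the type $A$ triality by free fields was asked for in \cite{CL2}, and \cite{CGN} treats Heisenberg cosets by such methods. To our knowledge, the rigidity argument of Proposition \ref{prop:univ} and the resulting proof are new.

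\subsection{Outline}
Section \ref{sec:voa} contains two general lemmas. Section \ref{sec:hook} puts the eight families in a common form, in which we restate the theorem in Section \ref{sec:main}. Section \ref{sec:gen} constructs the generators, and Section \ref{sec:proof} gives the proof.

\section{Vertex algebras}\label{sec:voa}

Let $\cC=\bigoplus_{n\geq0}\cC_n$ be a vertex operator algebra with conformal vector $L$ and central charge $c$, such that $\cC_0$ is spanned by $\one$ and $\cC_1=0$. It has an invariant symmetric bilinear form with $(\one,\one)=1$, which is nondegenerate when $\cC$ is simple \cite{Li}.

Suppose that elements $u_s$ of weights $s>0$ are given. A \emph{word} is a formal product of modes $X=(u_{s_1})_{(n_1)}\cdots(u_{s_l})_{(n_l)}$. Its \emph{size} is $|X|=s_1+\dots+s_l$, and its \emph{correlator} $\langle X\rangle$ is the coefficient of $\one$ in $X\one$. An \emph{expression} is a linear combination of iterated products of $\one$ and the $u_s$. By the Borcherds identity and the grading, an expression can be rewritten as a finite combination of vectors $X\one$, in a way that does not depend on $\cC$.

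\begin{lemma}\label{lem:iso}
If $\cC$ and $\cC'$ are simple, are generated by $\{u_s\}$ and $\{u'_s\}$, and have the same correlators, then $u_s\mapsto u'_s$ defines an isomorphism.
\end{lemma}

\begin{proof}
By simplicity, $\sum a_XX\one=0$ if and only if $\sum a_X\langle YX\rangle=0$ for all words $Y$. So $X\one\mapsto X\one$ is a well-defined linear bijection, and it intertwines the generating fields.
\end{proof}

\begin{lemma}\label{lem:flat}
For every nonempty word $X$ there is an expression $X^\flat$ of weight $2$ in $L$ and the letters of $X$, depending only on $X$, such that $\langle X\rangle=(X^\flat,L)$.
\end{lemma}

\begin{proof}
Write $X=X'u_{(n)}$, with $u$ of weight $s>0$. The vector $u_{(n)}\one$ is a multiple of some $L_{-1}^ju$, and skew-symmetry gives
\[
su=L_{(1)}u=\sum_{j\geq0}\frac{(-1)^j}{j!}L_{-1}^j\,u_{(j+1)}L .
\]
Hence $X\one=YL$, where $Y$ is a fixed combination of words, and $\langle X\rangle=(\one,YL)=(Y^*\one,L)$. The adjoint of a mode of a vector $v$ is a fixed combination of modes of the $L_1^jv$. So we may take for $X^\flat$ the weight $2$ component of $Y^*\one$.
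\end{proof}

\section{Hook-type $\cW$-algebras}\label{sec:hook}

\subsection{Uniform notation}
Let $V$ be one of $\C^{n|0}$, $\C^{0|2n}$, $\C^{1|2n}$, with a nondegenerate even supersymmetric form. Every integer $N$ is the superdimension of exactly one such $V$. Put $\ga=\osp(V)$, and let $\OV$ be the full orthosymplectic group. Its finite-dimensional representations are semisimple, and its tensor invariants are spanned by contractions \cite{W,LZ}. We refer to the latter fact as the first fundamental theorem.

We work over $\K=\C(\phi)$, and measure levels with the form $\frac12\mathrm{str}$. Let $d=2m+d_0\geq0$ with $d_0\in\{0,1\}$, and set
\[
r=(-1)^d(N-1),\qquad \kappa=(-1)^{d+1}(\phi-1),\qquad t=\kappa-N+2 .
\]
For $d\geq1$, let $U_d$ be the $d$-dimensional irreducible $\mathfrak{sl}_2$-module, taken to be even for odd $d$ and odd for even $d$. Let $\cW(V,d)$ be the $\cW$-algebra of $\gg=\osp(V\oplus U_d)$ for this $\mathfrak{sl}_2$, at shifted level $(-1)^{d+1}\phi$. In particular,
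\[
\cW(V,1)=V^t(\osp(V\oplus\C)),\qquad\text{and we define}\qquad \cW(V,0)=V^{t-1}(\ga)\otimes\cF(V),
\]
where $\cF(V)$ is the algebra of free fermions on $V$. Each $\cW(V,d)$ contains $V^t(\ga)$, diagonally if $d=0$. We put
\[
\cC^\phi(r,d)=\cC(V,d)=\mathrm{Com}\big(V^t(\ga),\cW(V,d)\big)^{\OV},
\]
and write $L$ for its conformal vector and $D=L_{-1}$. Then $\cC^\psi_{iX}(n,m)=\cC^\phi(r,d)$, where $(r,d)$ is given in the table, $\phi=\psi$ for $i=1$, and $\phi=2\psi$ for $i=2$.

We shall use throughout the quantities
\begin{equation}\label{eq:param}
\nu=d+\frac r{\phi-1},\qquad \tau=-\frac\phi{(\phi-1)^2},\qquad q(\nu)=\nu(\nu-1)+\tau .
\end{equation}
Note that $\nu+1\neq0$, and that
\[
q(\nu)=\Big(d+\frac{r+1}{\phi-1}\Big)\Big(d-1+\frac{r-1}{\phi-1}\Big).
\]
So for an integer $j$, we have $q(\nu-2j)=0$ if and only if $V=0$ and $j=m$.

\subsection{Results from the literature}\label{sec:known}
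We use three theorems valid for general $\cW$-algebras, which we specialize to $\cW=\cW(V,d)$. For $d\leq1$ they are elementary, and for $\gg=\so_4$ they are applied to the two simple factors.

\smallskip
\noindent{\bf (W1)} \cite[Theorem 4.1]{KW1}. The algebra $\cW$ is freely generated by the currents of $\ga$, by invariant fields $\omega_2,\omega_4,\dots,\omega_{2m}$ of the indicated weights, and by a copy $G$ of $V$ in weight $\frac{d+1}2$. The parity of $G$ is reversed when $d$ is even.

\smallskip
\noindent{\bf (W2)} \cite[Theorems 3.5 and 3.6]{CL2}. The algebra $\cW$ is simple and has a free field limit. That is, with $\epsilon=\phi^{-1/2}$, suitably normalized generators define a form $\cW_R$ over $R=\C[\epsilon]_{(\epsilon)}$ whose reduction modulo $\epsilon$ is $\cH_\ga\otimes\cE$. Here $\cH_\ga$ is the Heisenberg (super)algebra generated by the limits of $\epsilon A$ for $A\in\ga$. The algebra $\cE$ is freely generated by the limits of the $\omega_{2j}$ and $G$, whose OPEs are scalar.

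\smallskip
\noindent{\bf (W3)} \cite[Theorem A]{Ge} and \cite{KW2}. Grade $\gg$ by the semisimple element $x_0$ of the $\mathfrak{sl}_2$-triple. The Miura map embeds $\cW$ in the affine vertex algebra of $\gg_0$, at the same shifted level, tensored with the neutral fermions on $\gg_{1/2}$. The image is the joint kernel of the screening operators attached to the indecomposable roots of $\gg_{>0}$. The conformal vector maps to the sum of the Sugawara vector, the fermionic conformal vector, and $\partial(x_0-\rho_{>0}/(k+h^\vee))$. Here $\rho_{>0}$ is dual to half the supertrace on $\gg_{>0}$.

\smallskip
We spell out (W3). Let $\varepsilon_j\in\gg_0$, for $1\leq j\leq m$, act by $\pm1$ on the vectors in $U_d$ of $x_0$-weight $\pm\frac{d_0+2j-1}2$, and by zero elsewhere. The current $J_j=\varepsilon_j/(\phi-1)$ generates a copy of the Heisenberg algebra $\cH$ with
\[
J(z)J(w)\sim-\tau(z-w)^{-2}.
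\]
The target of the Miura map is $\cW(V,d_0)\otimes\cH^{\otimes m}$. The map is $\OV$-equivariant and identifies the currents of $\ga$ with those in the first factor. The screening operators are of two kinds. Those of the first kind involve only $\cW(V,d_0)$ and $J_1$, and their joint kernel in these two factors is $\cW(V,d_0+2)$. Those of the second kind are the residues of $\exp\big(-\frac1\phi\int(\varepsilon_{j+1}-\varepsilon_j)\big)$ for $1\leq j<m$.

Increasing $m$ by one leaves these operators unchanged and adds a further one. Therefore
\begin{equation}\label{eq:tower}
\cW(V,d+2)\subseteq\cW(V,d)\otimes\cH,\qquad \cC(V,d+2)\subseteq\cC(V,d)\otimes\cH .
\end{equation}
We mark objects belonging to $(V,d+2)$ with a prime, so that $\nu'=\nu+2$. In the conformal vector, the old background charges are unchanged, and $\partial\varepsilon_{m+1}$ has coefficient $\frac12\big(d+1-\frac{d+1-r}\phi\big)$. This says that
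\begin{equation}\label{eq:L}
L'=L-\frac1{2\tau}\big(:\!JJ\!:+(\nu+1)\partial J\big).
\end{equation}
The second summand has central charge $1+3(\nu+1)^2/\tau$. Starting from the Sugawara formula for $d=0,1$, we find that $\cC(V,d)$ has central charge
\begin{equation}\label{eq:c}
c(\nu)=\frac{(\nu+1)\,q(\nu)}{2\tau}.
\end{equation}

\section{Main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $r$ and $d$ be integers with $d\geq0$.
\begin{enumerate}
\item If $d\geq r$, then $\cC^\phi(r,d)\cong\cC^{1/\phi}(-r,d-r)$.
\item If $r\geq0$, then $\cC^\phi(r,d)\cong\cC^{\phi/(\phi-1)}(d,r)$.
\end{enumerate}
\end{thm}

The four lines of the Main Theorem are obtained by taking $(r,d)$ to be $(2n,2m)$, $(2n+1,2m+1)$, $(2n-1,2m)$, and $(2n,2m+1)$, in that order.

\subsection{Sketch of proof}
We first extract generators $u_2,u_4,\dots$ of the coset from the OPE of $G$ with itself, and find how they transform under \eqref{eq:tower}. The proof then has three steps.
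\begin{enumerate}
\item The correlators of the $u_s$ are universal polynomials in $\nu$ and $\tau$. This gives part (1).
\item The coset is generated by $u_2$ and $u_4$.
\item Level-rank duality provides a second symmetry of the correlators of these two fields. This gives part (2).
\end{enumerate}

\section{Large level limits and generators}\label{sec:gen}

\subsection{Projection onto the coset}
Write $\cW=\cW(V,d)$ and $\cC=\cC(V,d)$. Since $\kappa$ is transcendental and $\ga$ acts semisimply, $\cW$ is a direct sum of irreducible Weyl modules for $V^t(\ga)$. Thus
\[
\cW=\cW^{\rm top}\oplus\widehat\ga_-\cW,
\]
where $\cW^{\rm top}$ is the sum of their top spaces and $\widehat\ga_-$ is spanned by the negative modes. Let $P$ be the projection onto $\cW^{\rm top}$. It commutes with $\OV$ and with the modes of $\cC=(\cW^{\rm top})^{\OV}$. Also $P\partial=DP$, because $\partial=D+L^\ga_{-1}$, where $L^\ga$ is the Sugawara vector.

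On $\cW^{\OV}$ the operator $L_0^\ga$ is diagonalizable with kernel $\cC$. Its other eigenvalues have the form $\lambda=j+\gamma/\kappa$, where $j\geq1$ is the depth in a Weyl module and $2\gamma$ is the Casimir eigenvalue of its top space. So on each weight space of $\cW^{\OV}$,
\begin{equation}\label{eq:P}
P=\prod_\lambda\big(1-L_0^\ga/\lambda\big).
\end{equation}
Below, a dot denotes contraction with the invariant tensor in $V\otimes V$.

\begin{lemma}\label{lem:limit}
The algebra $\cC$ is simple and has the same graded dimension as $\cE^{\OV}$. It is strongly generated by the $P\omega_{2j}$ and the $P(:\!\partial^iG\cdot\partial^jG\!:)$. In particular, $\cC_1=0$ and $\cC_2=\K L$.
\end{lemma}

\begin{proof}
Let $\Pi:\cW\to\cC$ be $P$ followed by the projection onto invariants. Skew-symmetry gives $\Pi(w_{(n)}v)=(\Pi w)_{(n)}v$ for $w\in\cW$ and $v\in\cC$. If $v\neq0$, then $\one$ is a sum of vectors $w_{(n)}v$, since $\cW$ is simple. Applying $\Pi$ shows that $\cC$ is simple.

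For the other claims we may extend scalars to $\C(\epsilon)$. The vector $L^\ga$ is a quadratic expression in the $\epsilon A$ divided by the unit $2\kappa\epsilon^2$. Hence $L_0^\ga$ preserves $\cW_R$ and reduces to the weight operator of $\cH_\ga$. The numbers $\lambda$ in \eqref{eq:P} are units of $R$. So $P$ is an idempotent on $\cW_R^{\OV}$ which reduces to the projection onto $\cE^{\OV}$. Thus $\cC\cap\cW_R$ is an $R$-form of $\cC$ with reduction $\cE^{\OV}$.

Filter $\cE$ by the number of factors in a monomial. By the first fundamental theorem, $\cE^{\OV}$ is strongly generated by the $\omega_{2j}$ and the $:\!\partial^iG\cdot\partial^jG\!:$. Now apply Nakayama's lemma in each weight.
\end{proof}

\subsection{The recursion}
Assume for now that $V\neq0$. The vectors in $G$ have the lowest weight among those negated by $-1\in\OV$. They therefore lie in $\cW^{\rm top}$ and are primary for $L$. The Casimir eigenvalue of $V$ is $N-1=\kappa(d-\nu)$, so their $L_0$-weight is $\frac{d+1}2-\frac{d-\nu}2=\frac{\nu+1}2$.

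\begin{lemma}\label{lem:G}
After rescaling, $G'=DG\otimes\one+G\otimes J$.
\end{lemma}

\begin{proof}
The space $\cW^{\rm top}\cong\cW/\widehat\ga_-\cW$ is spanned by the images of monomials in the $\omega_{2j}$, $G$ and their derivatives. The monomials of weight at most $\frac{d+3}2$ which are negated by $-1$ are $G$, $\partial G$, and, for $d=0$ only, the cubic monomials in $G$. The latter span $\Lambda^3V$, which contains no copy of $V$ by the first fundamental theorem. As $P\partial G=DG$, we get $G'=\alpha\,DG\otimes\one+\alpha'\,G\otimes J$. By \eqref{eq:L},
\[
0=L_1'G'=(\alpha-\alpha')(\nu+1)\,G\otimes\one ,
\]
so $\alpha=\alpha'$.
\end{proof}

For two copies $G_1,G_2$ of $V$ in $\cW^{\rm top}$, put
\[
B[G_1,G_2]=(z-w)^{d-\nu}\,P\big(G_1(z)\cdot G_2(w)\one\big),
\]
where the first factor is a formal symbol with the usual derivatives. Then
\begin{equation}\label{eq:KZ}
B[DG_1,G_2]=\partial_zB[G_1,G_2],\qquad B[G_1,DG_2]=\partial_wB[G_1,G_2].
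\end{equation}
The first identity is the Knizhnik--Zamolodchikov equation. Indeed, for dual bases of $\ga$, the field of $L^\ga_{-1}G_1$ is $\kappa^{-1}\sum_\alpha:\!A^\alpha(z)(A_\alpha G_1)(z)\!:$. Its creation part is killed by $P$. Its annihilation part acts on the invariant tensor through minus the Casimir, and contributes the factor $-\frac{N-1}{\kappa(z-w)}=-\frac{d-\nu}{z-w}$. The second identity follows from the first, since $D$ is a derivation and $DB=(\partial_z+\partial_w)B$.

Put $x=z-w$ and $y=\frac{z+w}2$. By locality, $x^{d+1}G(z)\cdot G(w)\one$ is a symmetric power series in $z$ and $w$. Hence
\begin{equation}\label{eq:B}
B[G,G]=e^{yD}\beta(x),\qquad \beta(x)=\sum_{s=0,2,4,\dots}\beta_s\,x^{s-\nu-1},\qquad\beta_s\in\cC_s .
\end{equation}
Identify $\cH$ with $\K[J,\partial J,\dots]$, and let $J_\pm=\sum_n(\pm x/2)^n\,\partial^nJ/n!$. At $y=0$ we have $J(z)J(w)\one=J_+J_--\tau x^{-2}$. Lemma \ref{lem:G} and \eqref{eq:KZ} now give
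\[
\beta'(x)=\Big(-\partial_x^2-\tau x^{-2}+\tfrac14D^2+\tfrac12(J_++J_-)D+J_+J_--(J_+-J_-)\partial_x\Big)\beta(x),
\]
where $D$ acts on the factor $\cC$. Comparing coefficients, we obtain
\[
\beta'_s=-q(\nu+2-s)\,\beta_s+\sum_{j\leq s-2}T_{s,j}\,\beta_j,\qquad T_{s,j}\in\Q[\nu,D,J,\partial J,\dots].
\]
Here $T_{s,j}$ has weight $s-j$ and is at most quadratic in the $\partial^nJ$, and
\[
T_{s,s-2}=J^2+JD+\tfrac14D^2+(\nu+3-s)\,\partial J .
\]
In the usual normalization, $\beta_0=N$ for $d=0$ and $\beta_0=Nt$ for $d=1$. Since $\beta_0'=-q(\nu+2)\beta_0$, the scalar $\beta_0$ is never zero. We define
\[
u_s=Q_s\,\beta_s/\beta_0,\qquad Q_s=\prod_{j=0}^{s/2-1}\big(-q(\nu-2j)\big)\neq0 .
\]
Then $u_0=\one$, and the recursion becomes unipotent:
\begin{equation}\label{eq:rec}
u'_s=u_s+\sum_{j\leq s-2}\frac{Q_{s-2}}{Q_j}\,T_{s,j}\,u_j .
\end{equation}
Its coefficients are polynomials in $\nu$ and $\tau$, and they are the same for all $V$ and $d$.

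For $V=0$ we have $\cC(0,d_0)=\K$. There we set $u_0=\one$ and $u_s=0$ for $s>0$. For larger $d$ we \emph{define} $u_s\in\cH^{\otimes m}$ by \eqref{eq:rec}.

\subsection{Strong generators}
Grade $\cC(V,d_0)\otimes\cH^{\otimes m}$ by the degree in the variables $\partial^nJ_i$. By \eqref{eq:rec}, $u_{2j}$ has degree at most $2j$, and its component of degree $2j$ is the elementary symmetric polynomial
\begin{equation}\label{eq:top}
e_j=e_j(J_1^2,\dots,J_m^2),\qquad 1\leq j\leq m .
\end{equation}
These polynomials have nonzero Jacobian, so they and all their derivatives are algebraically independent. Top components multiply under normally ordered products. Hence the PBW monomials in $u_2,\dots,u_{2m}$ have linearly independent top components.

\begin{prop}\label{prop:gen}
For all $V$ and $d$, the elements $u_2,u_4,\dots$ lie in $\cC(V,d)$ and strongly generate it, and $u_2=-2\tau L$. The algebra $\cC(0,d)$ is freely generated by $u_2,\dots,u_{2m}$.
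\end{prop}

\begin{proof}
First let $V\neq0$. Since $G$ is primary, $L_2$ acts on $B[G,G]$ as
\[
z^3\partial_z+w^3\partial_w+\tfrac32(\nu+1)(z^2+w^2).
\]
This operator multiplies $x^{-\nu-1}$ by $\frac{\nu+1}2x^2$, so $L_2\beta_2=\frac{\nu+1}2\beta_0$. As $\cC_2=\K L$, we get $\beta_2=\frac{\nu+1}c\beta_0L$, and $u_2=-2\tau L$ by \eqref{eq:c}. For $V=0$ this formula follows by comparing \eqref{eq:rec} with \eqref{eq:L}.

Next we show that $u_s\in\cC(0,d)$. Let $\bar u_s(\nu_0)\in\cH^{\otimes m}$ be the result of $m$ steps of \eqref{eq:rec}, starting at $\nu=\nu_0$ from $u_0=\one$ and $u_j=0$ for $j>0$. It is a polynomial in $\nu_0$. If $\nu_0$ is the parameter of $(V,d_0)$ with $V\neq0$, it is the component of $u_s$ along the vacuum of $\cC(V,d_0)$. So it is killed by the screening operators of the second kind for infinitely many $\nu_0$, and hence for all $\nu_0$. For $V=0$ we have $q(\nu_0)=0$, so the first step produces $u_2=-2\tau L$ and $u_s=0$ for $s\geq4$. These lie in $\cW(0,d_0+2)$. Therefore $\bar u_s(\nu_0)$ is also killed by the screening operator of the first kind.

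Finally, the quadratic generators in Lemma \ref{lem:limit} are combinations of the $D^nu_s$, by \eqref{eq:B}, and have weight greater than $2m$. In weights at most $2m$, and in all weights if $V=0$, the algebra $\cC$ is therefore spanned by the PBW monomials in the $P\omega_{2j}$. There are equally many PBW monomials in $u_2,\dots,u_{2m}$, and these are independent. So they form a basis in those weights, which proves the remaining claims.
\end{proof}

\section{Proof of main result}\label{sec:proof}

\subsection{Step 1: Universality of the correlators}
From now on, words are taken in the letters $u_2,u_4,\dots$. Substitute \eqref{eq:rec} into a word $X$ and evaluate the factor $\cH$ by Wick's theorem. This gives
\begin{equation}\label{eq:diff}
\langle X\rangle_{V,d+2}=\langle X\rangle_{V,d}+\sum_{|Y|<|X|}p_{X,Y}(\nu,\tau)\,\langle Y\rangle_{V,d}.
\end{equation}
The sum is finite, and the polynomials $p_{X,Y}\in\Q[\nu,\tau]$ depend only on $X$ and $Y$. No word $Y$ contains a letter of higher weight than all those of $X$.

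\begin{lemma}\label{lem:rat}
Fix $d_0$ and $s_0$. There is a finite set $\Sigma\subset\K$ with the following property. For every $d\equiv d_0\pmod2$ and every word $X$ in $u_2,\dots,u_{s_0}$, the correlator $\langle X\rangle_{V,d}$ is given for all $V\neq0$ by one rational function of $N$, with coefficients in $\K$ and poles in $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:diff} we may assume that $d=d_0$. The coefficients of the uncontracted products $G(z)G(w)\one$ span a sum of quotients of $V\otimes V$, which is stable under the nonnegative modes of $\ga$. So the Weyl modules they generate have top spaces occurring in $V\otimes V$. The Casimir eigenvalues there are $0$, $2(N-2)$, and $2N$. To compute $\beta_s$ we may therefore use \eqref{eq:P} with
\[
\lambda=j+\gamma/\kappa,\qquad 1\leq j\leq s,\qquad\gamma\in\{0,\,N-2,\,N\}.
\]
None of these $\lambda$ vanishes for integral $N$.

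This writes $u_s$, by a formula independent of $V$, as a combination of products of modes of the currents and of $G$ with all indices contracted. The coefficients are rational in $N$, with denominators coming from $\beta_0$ and the $\lambda$. The vacuum coefficient of a fully contracted product is computed from the commutation relations. It is a polynomial in $t$ and $N$, since each closed loop of indices contributes $\mathrm{sdim}\,V=N$. So we can take for $\Sigma$ the set of zeros of the denominators for $s\leq s_0$.
\end{proof}

\begin{prop}\label{prop:univ}
For each word $X$ there is a polynomial $F_X\in\Q[\nu,\tau]$ such that $\langle X\rangle_{V,d}=F_X(\nu,\tau)$ for all $V$ and $d$.
\end{prop}

\begin{proof}
Put $F_\emptyset=1$. For nonempty $X$, define $F_X$ by induction on size as the unique polynomial with
\begin{equation}\label{eq:F}
F_X(\nu+2,\tau)-F_X(\nu,\tau)=\sum_{|Y|<|X|}p_{X,Y}F_Y(\nu,\tau),\qquad F_X(-1,\tau)=0 .
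\end{equation}

We first treat $V\neq0$, by induction on $|X|$. Fix $d_0$, and let $\Sigma$ be given by Lemma \ref{lem:rat} for the largest letter $u_{s_0}$ of $X$. By \eqref{eq:diff} and \eqref{eq:F}, the rational function
\[
g(N)=\langle X\rangle_{V,d}-F_X(\nu,\tau)
\]
is the same for all $d\equiv d_0\pmod 2$. We must show that $g=0$.

Since $\cC_2=\K L$, Lemma \ref{lem:flat} gives $X^\flat=\theta L$ for a scalar $\theta$, and
\begin{equation}\label{eq:div}
\langle X\rangle_{V,d}=\tfrac12\,c(\nu)\,\theta .
\end{equation}
Let $d\geq2$. By \eqref{eq:L}, $\theta$ is $-2\tau$ times the coefficient of $\one\otimes J^2$ in $X^\flat\in\cC(V,d-2)\otimes\cH$. By \eqref{eq:rec}, this coefficient is a $\K[\nu]$-linear combination of correlators of $u_2,\dots,u_{s_0}$ in $\cC(V,d-2)$. So $\theta$ is a rational function of $N$ with poles in $\Sigma$, and \eqref{eq:div} is an identity of rational functions.

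For each $d$, the equation $\nu=-1$ has the unique solution
\[
N_d=1-(-1)^d(d+1)(\phi-1)\in\K .
\]
These values are distinct, so $N_d\notin\Sigma$ for large $d$. At such a point, $\langle X\rangle_{V,d}$ vanishes by \eqref{eq:div} and \eqref{eq:c}, and $F_X$ vanishes by \eqref{eq:F}. Thus $g$ has infinitely many zeros, and $g=0$.

It remains to treat $V=0$. Let $\nu_0$ be the parameter of $(0,d_0)$, so that $c(\nu_0)=0$. For large $d$, the solution $N$ of $\nu=\nu_0$ lies outside $\Sigma$. So \eqref{eq:div} shows that $F_X(\nu_0,\tau)=0$ for every nonempty $X$. This is the claim for $\cC(0,d_0)=\K$, and it extends to all $d$ by \eqref{eq:diff} and \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The substitution $(\phi,r,d)\mapsto(1/\phi,-r,d-r)$ fixes both $\nu$ and $\tau$. By Proposition \ref{prop:univ}, the two algebras have the same correlators. They are simple and generated by the $u_s$, so Lemma \ref{lem:iso} applies.
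\end{proof}

\subsection{Step 2: Generation in weights $2$ and $4$}

\begin{prop}\label{prop:four}
Every $\cC(V,d)$ is generated by $u_2$ and $u_4$.
\end{prop}

\begin{proof}
Fix $j\geq2$. For $m>j$, Proposition \ref{prop:gen} gives a unique relation in $\cC(0,2m)$,
\begin{equation}\label{eq:raise}
(u_4)_{(1)}u_{2j}=\sum_Ma_M\,M,
\end{equation}
where $M$ runs over the PBW monomials of weight $2j+2$ in $u_2,\dots,u_{2j+2}$. In $\cH^{\otimes m}$, the component of degree $2j+2$ of the left side comes from one contraction between the top components \eqref{eq:top}. It equals
\[
-\tau\sum_i\frac{\partial e_2}{\partial J_i}\frac{\partial e_j}{\partial J_i}=-4\tau\big((j-1)e_1e_j+(j+1)e_{j+1}\big).
\]
So the coefficient of $u_{2j+2}$ in \eqref{eq:raise} is the nonzero constant $-4\tau(j+1)$.

We claim that, as $m$ varies, each $a_M$ is given by a polynomial in $\K[\nu]$. Embed $\cC(0,2m)$ in $\cC(0,2m-2j-2)\otimes\cH^{\otimes(j+1)}$, and write $\bar v\in\cH^{\otimes(j+1)}$ for the component of $v$ along the vacuum of the first factor. For every expression $v$, the vector $\bar v$ depends polynomially on $\nu$, by \eqref{eq:rec} and Proposition \ref{prop:univ}. The top components of the $\bar M$ are the corresponding differential monomials in $e_1,\dots,e_{j+1}$. They are linearly independent and do not depend on $\nu$. Choosing rows degree by degree, we find a maximal square submatrix of the matrix with columns $\bar M$ which is block triangular, with constant invertible diagonal blocks. The claim follows from Cramer's rule.

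With these polynomial coefficients, let $\Delta$ be the difference of the two sides of \eqref{eq:raise}, now taken in an arbitrary $\cC(V,d)$. For each word $Y$, Proposition \ref{prop:univ} shows that the vacuum coefficient of $Y\Delta$ is the value of a polynomial in $\K[\nu]$ which is independent of $V$ and $d$. This polynomial vanishes at the parameters of all $\cC(0,2m)$ with $m>j$, so it is zero. By simplicity, $\Delta=0$. Hence $u_{2j+2}$ lies in the subalgebra generated by $u_2,\dots,u_{2j}$, and the result follows by induction.
\end{proof}

\subsection{Step 3: Level-rank duality}
Introduce homogeneous coordinates $\mu,h_1,h_2,h_3$ with $h_1+h_2+h_3=0$, by setting
\[
\phi=-\frac{h_2}{h_1},\qquad\nu=\frac\mu{h_3}.\qquad\text{Then}\quad\tau=\frac{h_1h_2}{h_3^2},\qquad c=\frac{(\mu+h_1)(\mu+h_2)(\mu+h_3)}{2h_1h_2h_3}.
\]
The algebra $\cC^\phi(r,d)$ corresponds to the line $\mu=rh_1+dh_3$. The group $S_3$ acts on $\C(\nu,\phi)$ by permuting the $h_i$, and it fixes $c$.

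The Gram determinant of $L_{-2}^2\one$ and $L_{-4}\one$ is $c^2(5c+22)/2$. Where it is nonzero, let $W$ be the component of $u_4$ orthogonal to these two vectors. Since $\cC_4$ is spanned by these three vectors and the form is nondegenerate,
\begin{equation}\label{eq:W}
W\neq0\iff(W,W)\neq0\iff\dim\cC_4=3 .
\end{equation}
Let $X$ be a word in $L$ and $W$ in which $W$ occurs $n(X)$ times. By Proposition \ref{prop:univ}, its correlator is given by a universal function $\Phi_X\in\C(\nu,\phi)$. This function is regular along any of our lines on which $c(5c+22)$ is not identically zero. The universal function $(W,W)$ is nonzero, by \eqref{eq:W} applied to $\cC(0,4)$.

\begin{prop}\label{prop:S3}
For each $\sigma\in S_3$ there is a nonzero $\gamma_\sigma\in\C(\nu,\phi)$ such that $\sigma(\Phi_X)=\gamma_\sigma^{\,n(X)}\Phi_X$ for all $X$.
\end{prop}

\begin{proof}
The permutations with this property form a subgroup. It contains $(12)$, which fixes $\nu$ and $\tau$. So it suffices to treat $(23)$.

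Let $N,k\geq3$ be integers and put $\cF=\cF(\C^N\otimes(\C^k\oplus\C))$. Fermion bilinears define homomorphisms
\[
V^k(\so_N)\otimes\cF(\C^N)\longrightarrow\cF\longleftarrow V^N(\so_{k+1}).
\]
The algebra on the left is a specialization of $\cW(\C^N,0)$, and the one on the right is a specialization of $\cW(\C^k,1)$. Their parameters $(\mu;h_1,h_2,h_3)$ are, respectively,
\[
(N-1;\ 1,\ N+k-2,\ 1-N-k),\qquad(N-1;\ 1,\ 1-N-k,\ N+k-2).
\]
These two points are exchanged by $(23)$.

For $(N,k)$ off a fixed algebraic curve, the formulas from the proof of Lemma \ref{lem:rat} specialize to both points. They give elements $L,W$ and $\tilde L,\tilde W$ of $\cF$. All four lie in the algebra $\cB$ of $\mathrm O_N\times\mathrm O_k$-invariant vectors which commute with the currents of $\so_N$ at level $k+1$ and of $\so_k$ at level $N$. For $l=k$ and $l=k+1$, the embedding of $\widehat\so_N\oplus\widehat\so_l$ in $\cF(\C^N\otimes\C^l)$ is conformal, since $\cF$ is unitary and the Sugawara central charges add up to $Nl/2$. Hence
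\[
L=\tilde L=L^\cF-L^{\so_N}-L^{\so_k}.
\]

We claim that $\dim\cB_4\leq3$ when $k$ is large compared with $N$. The commutant of $\widehat\so_k$ in $\cF$ is $\cA\otimes\cF(\C^N)$, where $\cA$ is its commutant in $\cF(\C^N\otimes\C^k)$. The algebra $\cA$ is a direct sum of irreducible $\widehat\so_N$-modules of level $k$, and is graded by their Sugawara operator. Suppose a summand has lowest weight $\delta\leq4$. Then $\delta\in\frac12\mathbb Z$, and $2(N+k-2)\delta$ is a Casimir eigenvalue on $(\C^N)^{\otimes j}$ for some $j\leq8$. For large $k$ this forces $\delta=0$. So up to weight $4$, the algebra $\cA$ is generated by its currents, and $\cA\otimes\cF(\C^N)$ is spanned by $\cF(\C^N)$ and the images of the negative modes of the diagonal currents. By unitarity, $\cB$ is orthogonal to these images. Hence $\cB_4$ embeds in a quotient of the weight $4$ space of $\cF(\C^N)^{\mathrm O_N}$. That space is spanned by
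\begin{equation}\label{eq:three}
G\cdot\partial^3G,\qquad\partial G\cdot\partial^2G,\qquad(G\cdot\partial G)^2,
\end{equation}
which proves the claim.

Both $W$ and $\tilde W$ are orthogonal to the two-dimensional Virasoro part of $\cB_4$. Therefore
\[
\tilde W=\gamma W,\qquad\gamma=(\tilde W,W)/(W,W).
\]
By Wick's theorem, $\gamma$ is a rational function of $(N,k)$, since each closed loop of indices contributes $N$ or $k$. We obtain $(23)(\Phi_X)=\gamma^{n(X)}\Phi_X$ on a Zariski dense set of pairs $(N,k)$. As $N$ and $k$ generate the field $\C(\nu,\phi)$, the identity holds in this field. Applying it to $(W,W)$ shows that $\gamma\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $r,d\geq0$. The transposition $\sigma=(13)$ sends $\phi$ to $\phi/(\phi-1)$, and exchanges the lines $\mu=rh_1+dh_3$ and $\mu=dh_1+rh_3$. So the two algebras have the same central charge $c$. It is zero only for $(r,d)=(1,1)$, where both algebras are $\K$, and we exclude this case. Moreover, $2c\,\phi(\phi-1)\in\mathbb Z[\phi]$. So if $c$ is constant then $2c$ is an integer, and in all cases $5c+22\neq0$.

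We check that $W$ vanishes in both algebras or in neither. By \eqref{eq:W} and Lemma \ref{lem:limit}, it is enough to count the invariants of weight $4$ in $\cE$.
\begin{itemize}
\item For $d\geq4$ there are three, namely $\omega_2^2$, $\partial^2\omega_2$, and $\omega_4$.
\item For $d=3$ or $d=2$, the field $\omega_4$ is replaced by $G\cdot G$ or $G\cdot\partial G$. There are three unless $V=0$.
\item For $d=1$, the invariants $G\cdot\partial^2G$, $\partial G\cdot\partial G$, $(G\cdot G)^2$ are independent unless $V=0$ or $V=\C^{0|2}$.
\item For $d=0$ we have $N=r+1\geq1$, and the invariants \eqref{eq:three} are independent unless $N=1$.
\end{itemize}
The exceptional pairs with $r,d\geq0$ are thus $(1,3)$, $(1,1)$, $(3,1)$, and $(0,0)$. This set is stable under $r\leftrightarrow d$.

If $W$ vanishes in both algebras, they are simple, are generated by $L$, and have the same central charge. So they are isomorphic. Otherwise, by \eqref{eq:W}, the function $\gamma_\sigma^2=\sigma\big((W,W)\big)/(W,W)$ has neither a zero nor a pole along the line $\mu=rh_1+dh_3$. The same is then true of $\gamma_\sigma$, which restricts to an element $\gamma\in\K^\times$. By Proposition \ref{prop:S3}, the elements $L,\gamma W$ of $\cC^\phi(r,d)$ have the same correlators as the elements $L,W$ of $\cC^{\phi/(\phi-1)}(d,r)$. Both pairs generate by Proposition \ref{prop:four}, and Lemma \ref{lem:iso} gives the isomorphism.
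\end{proof}

\end{document}
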